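\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\Smix}{S^{\mathrm{mix}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The Anytime-Valid Logrank Test Without Proportional Hazards:\\
Error Control Under Crossing Hazards and Arbitrary Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the anytime-valid (AV) logrank test needs neither proportional hazards nor continuous event times. For every $\theta_0>0$, it controls type-I error under the strong null hypothesis that the survival function of the treatment group is nowhere above the $\theta_0$th power of that of the control group. Hazards may cross and right censoring may be adaptive. A closed-form extension, which leaves the statistic unchanged on untied data, handles arbitrary ties and yields exact confidence sequences for the hazard ratio from grouped data. We also construct a single mixture statistic that competes with every $E$-variable for this null. Under every alternative, censoring scheme and stopping rule, its logarithmic regret is $O(\sqrt N\log m)$, where $N$ is the number of events and $m$ the number of participants. A lower bound at $\theta_0=1$ shows that the order $\sqrt N$ cannot be improved. For grouped data with proportional hazards, the mixture is first-order optimal even among $E$-variables that assume proportionality.
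\end{abstract}

\section{Introduction}

Survival trials are monitored as their events come in, and a test for such a trial should remain valid whenever it is stopped. The AV logrank test of \citet{terschure} has this property. It rejects when a ratio of two partial likelihoods \citep{cox} reaches $1/\alpha$. Its guarantee (Proposition~3.1 in the arXiv version of that article) assumes that event times are continuous and that the hazard ratio equals the null value $\theta_0$ at all times. For tied observations, the guarantee (their Lemma~3.2) is restricted to $\theta_0=1$, because for other values the conditional likelihood depends on the baseline hazard.

Both assumptions matter in practice. A treatment that causes frail participants to fail early can have the lower hazard later on, although it improves survival at no time. A claim of benefit should therefore be protected under the \emph{strong null hypothesis} that survival on treatment is nowhere better \citep{magirr}. Event times, moreover, are recorded by day or by visit, while noninferiority trials, vaccine trials and confidence sequences all require null values other than one.

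The closest later work is that of \citet{deroos}. They characterize the test martingales for equality of hazards as stochastic exponentials of weighted differences of Nelson--Aalen estimators. They identify the AV logrank statistic among these, find the growth-optimal weight within this class, and address ties for the same null. They also show that some $E$-processes are not dominated by any test martingale. \citet{arnold} test stochastic dominance sequentially from fully observed outcomes. For censored data, the link between stochastic ordering and nonincreasing weights is known from large-sample theory \citep{gill}. To our knowledge, the AV logrank test has not been shown to be valid under the strong null, nor has a closed-form version been available for tied data and general $\theta_0$.

Our main result is that the AV logrank test is valid under the strong null, for every $\theta_0$ and arbitrary event-time distributions, once a suitable factor is used at ties. The statistic need no longer be a supermartingale. It is, however, dominated by one, which depends on the unknown distribution. We then show that statistics of this form lose little against \emph{any} $E$-variable for this null, even one tailored to the true distribution, the censoring scheme and the stopping rule.

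\subsection{Contributions and outline}

Section~\ref{sec:model} fixes the hypothesis and the observation scheme. In Section~\ref{sec:test} we define the statistic and prove anytime validity (Theorem~\ref{thm:valid}). Section~\ref{sec:ties} discusses ties. In Section~\ref{sec:learn} we learn the weight from the data and show that the resulting test admits no larger null hypothesis. Section~\ref{sec:opt} determines the minimax regret up to a logarithmic factor (Theorems~\ref{thm:upper} and~\ref{thm:lower}) and treats grouped proportional hazards. Section~\ref{sec:cs} gives confidence sequences, and Section~\ref{sec:disc} lists what remains open. Longer proofs are in Appendix~\ref{app}.

Several ingredients are borrowed. Without ties and with $\theta_0=1$, our weighted statistics are the processes of \citet{deroos} with nonnegative, nonincreasing weights. The mixture is a switching prior in the style of \citet{herbster}. Lagrange multipliers that shift the risk sets appear in \citet{thomas} and \citet{dykstra}. The new elements are the factor for ties, the dominating supermartingale and the two regret bounds.

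\section{The strong null hypothesis and the observed data}\label{sec:model}

Group $A$ (control) has $m^A\ge1$ participants, Group $B$ (treatment) has $m^B\ge1$, and $m=m^A+m^B$. The event times $T^i\in[0,\infty]$ are independent, and $T^i=\infty$ means that the event never occurs. In Group $g$ they have survival function $G^g(t)=\bP\{T^i>t\}$. We write $\Lambda^g=-\ln G^g$ and identify $\bP$ with the pair $(G^A,G^B)$. No continuity is assumed. For $\theta_0>0$, the strong null hypothesis is
\begin{equation}\label{eq:null}
\Hn(\theta_0):\qquad G^B(t)\le G^A(t)^{\theta_0}\quad\text{for all }t\ge0,
\end{equation}
or equivalently $\Lambda^B\ge\theta_0\Lambda^A$. Proportional hazards with ratio $\theta_0$ is the case of equality. Rounding event times up to the next of a fixed sequence of inspection times preserves \eqref{eq:null}, so grouped data are included. The opposite one-sided problem is obtained by exchanging the groups.

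Censoring is governed by a \emph{design}. Let $\xi$ be an auxiliary random variable, with a fixed distribution, that is independent of the event times. At the outset, and again after each observed event time, a measurable rule assigns a planned censoring time to each participant still under observation. The rule may use $\xi$ and the events observed so far. A participant is at risk at $t$ if neither event nor censoring has occurred strictly before $t$. Designs include independent censoring, with arbitrary differences between participants, as well as event-driven and adaptive censoring. A \emph{stopping rule} $\tau$ is a rule of the same kind that censors everybody at once.

Let $y^g_t$ be the number at risk in Group $g$ at time $t$, and $d^g_t$ the number of events observed in that group at $t$. Thus $y^g_{t'}\le y^g_t-d^g_t$ for $t'>t$. Given $\xi$, a history compatible with the design occurs exactly when each participant with an observed event has that event time, and each other participant outlives the times at which he or she is at risk. For discrete distributions its probability is therefore a product over participants. In particular, given the past, $d^A_t$ and $d^B_t$ are independent binomial variables.

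An \emph{$E$-variable} for $\Hn(\theta_0)$ under a given design is a nonnegative function of $\xi$ and the observed events whose expectation is at most one under every $\bP\in\Hn(\theta_0)$.

\section{The AV logrank test under the strong null}\label{sec:test}

A \emph{weight} is a nonnegative, nonincreasing process $\kappa=(\kappa_t)$ such that $\kappa_t$ is a measurable function of $t$, $\xi$ and the events observed strictly before $t$. At an observed event time $t$, omitting the subscript $t$ on the right, put
\begin{equation}\label{eq:R}
R_t=\prod_{j=y^B-d^B+1}^{y^B}\Bigl(1-\frac{\kappa}{j}\Bigr)_{+}\ \prod_{i=y^A-d^A+1}^{y^A}\Bigl(1+\frac{\theta_0\min\{\kappa,\,y^B-d^B\}}{i}\Bigr).
\end{equation}
Empty products equal one. The statistic is $S^\kappa_t=\prod_{s\le t}R_s$, the product being over observed event times.

For $0<\theta_1<\theta_0$, define the \emph{logrank weight}
\begin{equation}\label{eq:cox}
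\kappa_t=w(y^A_t,y^B_t),\qquad w(u,v)=\Bigl(1-\frac{\theta_1}{\theta_0}\Bigr)\frac{uv}{u+\theta_1v},
\end{equation}
with $w(0,0)=0$. The function $w$ is nondecreasing in both arguments, so this is a weight, and $w(u,v)\le v$. If a single event occurs at $t$, then \eqref{eq:R} equals
\[
\frac{y^A+\theta_0y^B}{y^A+\theta_1y^B}\quad\text{for an event in }A,\qquad
\frac{\theta_1}{\theta_0}\cdot\frac{y^A+\theta_0y^B}{y^A+\theta_1y^B}\quad\text{for an event in }B.
\]
These are the ratios of Cox's partial likelihoods at $\theta_1$ and $\theta_0$. Hence, on untied data, $S^\kappa$ with the logrank weight is exactly the AV logrank statistic.

\begin{theorem}\label{thm:valid}
Let $\theta_0>0$ and $\bP\in\Hn(\theta_0)$. For every design, weight $\kappa$, stopping rule $\tau$ and $\alpha\in(0,1)$,
\[
\Ex_\bP[S^\kappa_\tau]\le1\qquad\text{and}\qquad\bP\Bigl\{\sup_tS^\kappa_t\ge1/\alpha\Bigr\}\le\alpha .
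\]
The same holds for any average of such statistics over weights. In particular, it holds for the AV logrank statistic.
\end{theorem}

The difference $\Lambda^B-\theta_0\Lambda^A$ acts as a reserve. The statistic can drift upward only while this reserve is being used up, and it has already paid for the reserve at a weight that was at least as large. The following lemma expresses this for one time point.

\begin{lemma}\label{lem:step}
Let $\kappa,D,x^A,x^B\ge0$, and let $d^A,d^B$ be independent, with $d^g$ binomial with parameters $y^g$ and $1-e^{-x^g}$. With $\phi(j)=\min\{\kappa,j\}$ and $R$ as in \eqref{eq:R},
\[
\Ex\Bigl[R\,\exp\bigl\{\phi(y^B-d^B)\,(D+x^B-\theta_0x^A)\bigr\}\Bigr]\le\exp\{\phi(y^B)D\}.
\]
\end{lemma}

\begin{proof}
Let $J_u$ count the survivors at time $u$ among $y$ independent standard exponential variables. For $f$ smooth in $u$,
\[
\frac{\rmd}{\rmd u}\Ex f(u,J_u)=\Ex\,\mathcal Lf(u,J_u),\qquad
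\mathcal Lf(u,j)=\partial_uf(u,j)+j\,\{f(u,j-1)-f(u,j)\},
\]
where the last term is absent for $j=0$. Note that $y^g-d^g$ is distributed as $J_{x^g}$ with $y=y^g$.

For Group $A$, take $a\ge0$ and $f(u,j)=e^{-au}\prod_{i=j+1}^{y}(1+a/i)$. Then $\mathcal Lf=0$ for $j\ge1$, and $\mathcal Lf\le0$ for $j=0$. Conditionally on $d^B$, we apply this with $a=\theta_0\phi(y^B-d^B)$. It shows that the second product in \eqref{eq:R} has conditional mean at most $e^{ax^A}$.

Since $(1-\kappa/l)_+=1-\phi(l)/l$, the expectation in the lemma is thus at most $\Ex f(x^B,J_{x^B})$, where now $y=y^B$ and
\[
f(u,j)=e^{\phi(j)(D+u)}\prod_{l=j+1}^{y}\Bigl(1-\frac{\phi(l)}{l}\Bigr).
\]
Because $\phi$ is nondecreasing and $D+u\ge0$, we have $f(u,j-1)\le(1-\phi(j)/j)f(u,j)$ for $j\ge1$. Also $\partial_uf=\phi(j)f$ and $\phi(0)=0$. Hence $\mathcal Lf\le0$, and the expectation is at most $f(0,y^B)=e^{\phi(y^B)D}$.
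\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Stopping is a form of censoring, so for the first claim it suffices to show $\Ex_\bP S^\kappa_\infty\le1$ for every design. Suppose first that the event times take values in a finite set $\{t_1<\dots<t_K\}\cup\{\infty\}$, and that both groups put positive mass on $\infty$. Index quantities at $t_k$ by $k$, and let $D_k=\Lambda^B(t_k)-\theta_0\Lambda^A(t_k)\ge0$ and $D_0=0$. Define $Z_0=1$ and
\[
Z_k=S^\kappa_{k}\exp\bigl(\min\{\kappa_k,\,y^B_k-d^B_k\}\,D_k\bigr)\ \ge\ S^\kappa_k .
\]
Condition on $\xi$ and the events before $t_k$, and apply Lemma~\ref{lem:step} with $D=D_{k-1}$ and with $x^g$ the jump of $\Lambda^g$ at $t_k$. The conditional mean of $Z_k$ is then at most $S^\kappa_{k-1}\exp(\min\{\kappa_k,y^B_k\}D_{k-1})$, where $S_0^\kappa=1$. This is at most $Z_{k-1}$, since the weight and the risk set do not increase and $D_{k-1}\ge0$. Therefore $\Ex S^\kappa_\infty\le\Ex Z_K\le1$. Appendix~\ref{app:finite} extends this to every $\bP\in\Hn(\theta_0)$.

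Averages over weights inherit the bound by Fubini's theorem. For the second claim, stop at the first event time at which the statistic reaches $1/\alpha$ and use Markov's inequality.
\end{proof}

Monotonicity of the weight cannot be dropped. The pair $\Lambda^A(t)=t$, $\Lambda^B(t)=\max\{t,\min\{2t,2\}\}$ lies in $\Hn(1)$, yet between times $1$ and $2$ all events occur in Group $A$. A weight that is switched on at time $1$ can then only gain during that interval.

The theorem also covers unobserved heterogeneity. Suppose that participants have independent covariates $X$, with the same distribution in both groups, which the design does not use. Suppose further that $G^B(t\mid X)\le G^A(t\mid X)^{\theta_0}$, as in a Cox regression or frailty model with conditional hazard ratio at least $\theta_0$. For $\theta_0\le1$, Jensen's inequality gives \eqref{eq:null}. The test is thus valid whatever the covariate effects are, although the marginal hazards are in general not proportional.

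\subsection{Tied observations}\label{sec:ties}

The factor \eqref{eq:R} holds the weight fixed across a tie and gives each group its own product. It therefore requires neither the order of the tied events nor the baseline hazard.

The obvious alternative is a ratio of noncentral hypergeometric likelihoods with odds ratios $\theta_1$ and $\theta_0$. This fails for $\theta_1<\theta_0<1$, even under proportional hazards. Take one participant per group and one inspection time, at which $\Lambda^A=x>0$ and $\Lambda^B=\theta_0x$. The expectation of that ratio is
\[
1+\frac{\theta_0-\theta_1}{\theta_0(1+\theta_1)}\,e^{-(1+\theta_0)x}\,\bigl\{\theta_0(e^x-1)-(e^{\theta_0x}-1)\bigr\},
\]
which exceeds one by strict convexity of the exponential function.

The logrank weight is valid for ties of any size. When a large part of the risk set fails at once, however, it may be inefficient, and \eqref{eq:R} may even vanish. The next statistic is always positive.

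\subsection{Learning the weight from data}\label{sec:learn}

We draw a random weight, independently of the data. Its initial value is uniform on $\{0,\dots,m\}$. After each observed event time, with probability $1/(m+1)$, it is replaced by its minimum with a new uniform draw from $\{0,\dots,m\}$. Let $\Smix_t$ be the average of $S^\kappa_t$ over this randomization. Theorem~\ref{thm:valid} applies to it. It can be computed recursively by storing one number for each of the $m+1$ current values of the weight.

Under this randomization, a given strict decrease has probability $(m+1)^{-2}$, and no change has probability at least $m/(m+1)$. There are at most $m$ event times, and $(m/(m+1))^m\ge e^{-1}$. Consequently
\begin{equation}\label{eq:mix}
\Smix_t\ \ge\ e^{-1}(m+1)^{-2J}\,S^\kappa_t
\end{equation}
for every nonincreasing sequence $\kappa$ in $\{0,\dots,m\}$ with at most $J$ distinct values. This holds for each data set, so $\kappa$ may be chosen with hindsight. Also $\Smix_t\ge1/(m+1)$, because the initial value may be zero.

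For this statistic the null hypothesis in Theorem~\ref{thm:valid} cannot be enlarged.

\begin{proposition}\label{prop:max}
Suppose that $G^B(t)>G^A(t)^{\theta_0}$ for some $t$, that there is no censoring, and that $m^A=m^B\to\infty$. Then $\Smix_t\to\infty$ in probability.
\end{proposition}

\begin{proof}
Take the constant weight $\kappa=\lfloor\gamma m^A\rfloor$ with $0<\gamma<G^B(t)$. With probability tending to one, more than $\kappa$ members of Group $B$ outlive $t$, and the products in \eqref{eq:R} concatenate. Hence, in probability,
\[
\frac{\ln S^\kappa_t}{m^A}\to\int_{G^A(t)}^1\ln\Bigl(1+\frac{\theta_0\gamma}{u}\Bigr)\rmd u+\int_{G^B(t)}^1\ln\Bigl(1-\frac{\gamma}{v}\Bigr)\rmd v .
\]
Divided by $\gamma$, the right side tends to $\theta_0\Lambda^A(t)-\Lambda^B(t)\in(0,\infty]$ as $\gamma\downarrow0$. It is therefore positive for small $\gamma$, and \eqref{eq:mix} finishes the proof.
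\end{proof}

\subsection{$E$-variables and optimality}\label{sec:opt}

The quality of an $E$-variable is commonly measured by its expected logarithm under the alternative \citep{safe}. The optimality statement of \citet{terschure} concerns conditional growth among sequential partial likelihood ratios. We compare $\Smix$ with all $E$-variables for the strong null, in the ratio form associated with the numeraire of \citet{larsson}.

\begin{theorem}\label{thm:upper}
Fix $\theta_0>0$ and any design, including a stopping rule. Let $N$ be the number of observed events, let $\Smix$ be the final value of the mixture, and put
\[
\rho_N=(53+3\theta_0)\,\bigl\lceil\sqrt{N+1}\,\bigr\rceil\ln(m+1).
\]
For every distribution $\bQ$ of the event times and every $E$-variable $V$ for $\Hn(\theta_0)$,
\[
\Ex_\bQ\Bigl[\frac{V}{\Smix}\,e^{-\rho_N}\Bigr]\le1,
\qquad\text{and hence}\qquad
\Ex_\bQ\Bigl[\ln\frac{V}{\Smix}\Bigr]\le\Ex_\bQ[\rho_N].
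\]
\end{theorem}

The competitor $V$ may depend on $\bQ$ and on the design, and it has to be valid only under that one design. The mixture depends on neither. When evidence can grow linearly in $N$, and $N$ is large relative to $\ln^2m$, the mixture thus attains the best possible rate.

One might hope for logarithmic regret, as in parametric problems. This is impossible.

\begin{theorem}\label{thm:lower}
Let $\theta_0=1$, $m^A=2n^2$ and $m^B=n^2$ for an integer $n\ge1$. There is a design with fixed censoring times with the following property. For every $E$-variable $S$ for $\Hn(1)$, there are a distribution $\bQ$ and an $E$-variable $V$ for $\Hn(1)$ such that
\[
\Ex_\bQ\Bigl[\ln\frac VS\Bigr]\ge\frac{\sqrt m}{50}.
\]
\end{theorem}

Since $N\le m$, the worst-case regret at $\theta_0=1$ has order between $\sqrt m$ and $\sqrt m\ln m$.

It remains to ask what is lost by protecting against the strong null when hazards really are proportional. For untied data the logrank weight reproduces the original statistic, so nothing changes. For grouped data, nothing is lost to first order.

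\begin{proposition}\label{prop:ph}
Let the event times take values in $\{1,\dots,K,\infty\}$. Suppose that under $\bQ$, $\Lambda^A$ has jumps $x_1,\dots,x_K\in(0,\infty)$ and $\Lambda^B=\theta_1\Lambda^A$, with $0<\theta_1<\theta_0$. Let the censoring times be independent, with a fixed distribution in each group that gives positive probability to $[K,\infty]$, and let $m^A/m$ converge to a point of $(0,1)$. Then there is a constant $I$ such that
\[
\lim_{m\to\infty}\frac1m\Ex_\bQ\ln\Smix_K=I,\qquad
\limsup_{m\to\infty}\frac1m\Ex_\bQ\ln V_m\le I
\]
for all $E$-variables $V_m$ for the smaller null hypothesis $\Lambda^B=\theta_0\Lambda^A$.
\end{proposition}

These three results are proved in Appendices~\ref{app:upper}--\ref{app:ph}. The average of $\Smix$ and the statistic with the logrank weight is valid too, and its logarithm is within $\ln2$ of the better of the two.

\section{Optional continuation and confidence sequences}\label{sec:cs}

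The design of a new trial on new participants may depend on the results of completed trials, since those results can be included in $\xi$. By Theorem~\ref{thm:valid}, the running product of the final statistics is then a nonnegative supermartingale in the number of trials, provided that each trial satisfies its own strong null. The baseline distributions may differ between trials.

To invert the test, write $\Smix_{\theta_0,t}$ to show the dependence on $\theta_0$, and set
\[
\theta^U_t=\inf\{\theta_0>0:\Smix_{\theta_0,t}\ge2/\alpha\}.
\]
Let $\theta^L_t$ be the reciprocal of the same quantity computed with the groups exchanged.

\begin{corollary}
If $\Lambda^B=\theta\Lambda^A$ for some $\theta\in(0,\infty)$, then, for every design and with arbitrary ties,
\[
\bP\{\theta^L_t\le\theta\le\theta^U_t\text{ for all }t\}\ge1-\alpha .
\]
More generally, if $\theta_-\Lambda^A\le\Lambda^B\le\theta_+\Lambda^A$ with $\theta_\pm\in(0,\infty)$, then with probability at least $1-\alpha$ we have $\theta^U_t\ge\theta_-$ and $\theta^L_t\le\theta_+$ for all $t$.
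\end{corollary}

\begin{proof}
By \eqref{eq:R}, $\Smix_{\theta_0,t}$ is nondecreasing in $\theta_0$. So $\theta^U_t<\theta_-$ implies $\Smix_{\theta_-,t}\ge2/\alpha$. By Theorem~\ref{thm:valid}, this happens for some $t$ with probability at most $\alpha/2$. The other bound is symmetric.
\end{proof}

\section{Discussion, Conclusion and Future Work}\label{sec:disc}

A rejection by the AV logrank test with $\theta_0=1$ supports the claim that treatment improves survival at some time, whether or not hazards are proportional. With the factor \eqref{eq:R}, the corresponding statement holds for every null value and every pattern of ties. We close with two limitations.

\subsection{The remaining logarithm}
Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor $\ln m$, and we have not determined which is closer to the truth. The lower bound is proved only for $\theta_0=1$. The constant in $\rho_N$ is not optimized and is too large to guide the choice of a sample size.

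\subsection{Late entry}
Our proofs use that risk sets only shrink. Under left truncation, the strong null cannot be protected in general: in the example of Section~\ref{sec:test}, all participants could enter at time $1$. The truncation results of \citet{terschure} for proportional hazards are therefore not subsumed. Under staggered entry at fixed dates, the data available on a fixed calendar date are right censored, so our statistics are $E$-variables on that date. We make no claim about monitoring them in calendar time.

\appendix
\section{Omitted Proofs and Details}\label{app}

\subsection{From finite support to arbitrary distributions}\label{app:finite}

We use the comparison between sampling with and without replacement \citep[cf.][]{diaconis}. Given $\bP$, draw $M$ independent values from each group's distribution. Let $\hat\bP$ be the distribution under which each participant's event time is sampled with replacement from the $M$ values of his or her group. With probability at least $1-m^2/(2M)$, no index is selected twice within a group. Conditionally on this, and averaged over the draws, the event times have distribution $\bP$. Thus, for every nonnegative measurable function $F$ of $\xi$ and the event times,
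\begin{equation}\label{eq:resample}
\Bigl(1-\frac{m^2}{2M}\Bigr)\Ex_\bP F\le\Ex\bigl[\Ex_{\hat\bP}F\bigr].
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:valid}]
Let $\bP\in\Hn(\theta_0)$ and $\eps\in(0,1)$. Define
\[
2\delta=\min_{0\le v\le1}\bigl\{((1-\eps)v+\eps)^{\theta_0}-(1-\eps)v^{\theta_0}\bigr\}\in(0,\eps].
\]
Modify the empirical survival functions to $\tilde G^A=(1-\eps)\hat G^A+\eps$ and $\tilde G^B=(1-\eps)\hat G^B+\delta$. This adds mass at $\infty$ in both groups, and mass $\eps-\delta$ at time $0$ in Group $B$. The resulting $\tilde\bP$ has finite support, and $\tilde\bP\ge(1-\eps)^m\hat\bP$ as measures.

By \eqref{eq:null} and the choice of $\delta$,
\[
(1-\eps)G^B+\delta\le((1-\eps)G^A+\eps)^{\theta_0}-\delta .
\]
The Glivenko--Cantelli theorem therefore gives $\tilde\bP\in\Hn(\theta_0)$ with probability tending to one as $M\to\infty$. On that event, $\Ex_{\tilde\bP}S^\kappa_\infty\le1$ by the case already proved. Moreover, $S^\kappa_\infty\le(1+\theta_0m)^m$ always. Letting $M\to\infty$ in \eqref{eq:resample} gives $(1-\eps)^m\Ex_\bP S^\kappa_\infty\le1$. Now let $\eps\downarrow0$.
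\end{proof}

\subsection{The upper bound on the regret}\label{app:upper}

The argument follows the method of types \citep{csiszar}. We summarize the data by a short pattern and fit a null distribution to each pattern. The Lagrange multipliers of that fit turn out to be a weight.

For real $s,d\ge0$, with $0\ln0=0$, let
\begin{equation}\label{eq:H}
H(s,d)=-\sup_{x>0}\{d\ln(1-e^{-x})-sx\}=(s+d)\ln(s+d)-s\ln s-d\ln d .
\end{equation}
The supremum is $+\infty$ if $s<0$. For $s,s'\ge0$ we have
\begin{equation}\label{eq:Hdiff}
H(s',d)-H(s,d)=\int_0^d\ln\frac{s'+v}{s+v}\,\rmd v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The second inequality follows from the first by Jensen's inequality. Write
\[
\ell=\ln(m+1)>1,\qquad r=\lceil\sqrt{N+1}\,\rceil,\qquad\eps=\ell/r .
\]

\emph{Step 1: finite support.}
By \eqref{eq:resample} with $M=m^2$, it suffices to bound the first expectation by $1/2$ when $\bQ$ is supported on $\{t_1<\dots<t_K\}\cup\{\infty\}$, with $1\le K\le2m^2+1\le(m+1)^3$. Index the risk sets and event counts by $k$, and put $z^g_k=y^g_k-d^g_k$.

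\emph{Step 2: the pattern.}
The quantity $\Phi_k=\ln(z^A_k+1)+\ln(z^B_k+1)$ is nonincreasing and lies in $[0,2\ell]$. Put $k_1=1$. Given $k_b$, let $k_{b+1}$ be the first $k>k_b$ such that either $\Phi_k<\Phi_{k_b}-\eps$, or more than $r$ events occur at the indices $k_b+1,\dots,k$. If there is no such $k$, put $n=b$ and $k_{n+1}=K+1$. The first condition is met fewer than $2r$ times and the second fewer than $r$ times, so $n\le3r$.

Block $b$ consists of two \emph{cells}: the head $\{k_b\}$ and the tail $\{k_b+1,\dots,k_{b+1}-1\}$. Empty tails are discarded. A tail contains at most $r$ events. For a cell $c$ and a group $g$, let $y^g_c$ be the number at risk at its first index, $d^g_c$ the number of events in it, and $z^g_c$ the value of $z^g_k$ at its last index. Dropping the indices, we have
\begin{equation}\label{eq:cell}
z\le y-d,\qquad y-d+v\le e^{\eps}(z+v)\quad\text{for all }v\ge1 .
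\end{equation}
Indeed, $z=y-d$ for a head, and $y+1\le z^g_{k_b}+1\le e^\eps(z+1)$ for the tail of block $b$.

The \emph{pattern} $\pi$ lists the $k_b$ and all $y^g_c,d^g_c$. There are at most $(K(m+1)^8)^n\le(m+1)^{11n}$ patterns with $n$ blocks.

\emph{Step 3: a null distribution for each pattern.}
For positive numbers $x=(x^g_c)$, define $\bP_x$ as follows. A member of Group $g$ who reaches cell $c$ fails in it with probability $1-e^{-x^g_c}$. Given failure in $c$, the event time is distributed as under $\bQ$, or arbitrarily if the cell has no mass under $\bQ$ in that group. Survivors of all cells have event time $\infty$. Then $\bP_x\in\Hn(\theta_0)$ provided that, for $b=1,\dots,n$,
\[
h_b(x):=\sum_{c\text{ up to the head of block }b}x^B_c\ -\ \theta_0\sum_{c\text{ in blocks }1,\dots,b}x^A_c\ \ge\ 0,
\]
where the first sum includes that head. This is because, throughout block $b$, $\Lambda^B$ is at least the first sum and $\Lambda^A$ is at most the second.

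Fix $\xi$ and a history of positive $\bQ$-probability with pattern $\pi$. Denote its conditional probabilities by $q$ under $\bQ$ and $p_x$ under $\bP_x$. Both are products over participants. They share the factor $\Gamma>0$ formed by the conditional probabilities of the event times within their cells. For a participant censored inside a cell, the conditional probability of surviving until censoring is at most one under $\bQ$, and at least $e^{-x^g_c}$ under $\bP_x$. Therefore
\[
\ln\frac q\Gamma\le-\sum_{c,g}H(z^g_c,d^g_c),\qquad
\ln\frac{p_x}\Gamma\ge f(x):=\sum_{c,g}\bigl\{d^g_c\ln(1-e^{-x^g_c})-(y^g_c-d^g_c)x^g_c\bigr\}.
\]

The function $f$ is concave and nonpositive on the open positive orthant. The constraints are linear and can all be satisfied strictly. By Lagrange duality \citep[Theorem~28.2]{rockafellar}, there are $\mu_b\ge0$ such that the constrained supremum of $f$, which is finite, equals $\sup_x\{f(x)+\sum_b\mu_bh_b(x)\}$.

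Put $\lambda_b=\sum_{b'\ge b}\mu_{b'}$ and $\lambda_{n+1}=0$. For a cell $c$ in block $b$, let $\lambda(c)=\lambda_b$ if $c$ is the head and $\lambda(c)=\lambda_{b+1}$ if $c$ is the tail, and set
\[
a^A_c=\theta_0\lambda_b,\qquad a^B_c=-\lambda(c).
\]
The coefficient of $x^g_c$ in $\sum_b\mu_bh_b$ is $-a^g_c$. By \eqref{eq:H}, the supremum thus equals $-\sum_{c,g}H(y^g_c-d^g_c+a^g_c,\,d^g_c)$, and its finiteness forces
\begin{equation}\label{eq:cap}
\lambda(c)\le y^B_c-d^B_c\le m .
\end{equation}
Choose a feasible $x$, depending only on $\pi$ and $\bQ$, that is within $1$ of the supremum. Write $\bP_\pi$ and $p_\pi$ for $\bP_x$ and $p_x$. By \eqref{eq:Hdiff},
\[
\ln\frac q{p_\pi}\le1+\sum_{c,g}\int_0^{d}\ln\frac{y-d+a+v}{z+v}\,\rmd v .
\]

We replace each integral by the sum over $v=1,\dots,d$. For the numerator this gives an upper bound. For the denominator, the ranges $(z,z+d]$ of different cells are disjoint within a group. The total error per group is therefore at most $\ln m!-\int_0^m\ln u\,\rmd u\le1+\ln m$. Writing $u=y-d+v$ and using \eqref{eq:cell}, we obtain
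\begin{equation}\label{eq:LR}
\ln\frac q{p_\pi}\le1+2(1+\ln m)+\eps N+\sum_{c,g}\sum_{v=1}^{d}\ln\Bigl(1+\frac au\Bigr).
\end{equation}

\emph{Step 4: comparison with the statistic.}
On cell $c$, use the weight $\kappa(c)=\lfloor e^{-\eps}\lambda(c)\rfloor$. This sequence is nonincreasing, lies in $\{0,\dots,m\}$, and has at most $n+1$ distinct values. By \eqref{eq:cap} and \eqref{eq:cell}, $e^{-\eps}\lambda(c)<z^B_c+1$. Hence $\kappa(c)\le z^B_c$, and the minimum in \eqref{eq:R} equals $\kappa(c)$ throughout the cell.

Each event contributes one factor to \eqref{eq:R}, with an index $i$ or $j$. Within a group, these indices are distinct. The $v$th smallest index of a group in a cell lies between $z+v\ge e^{-\eps}u$ and $u$. For an event in Group $B$, it follows that
\[
\ln\Bigl(1-\frac{\lambda(c)}u\Bigr)\le\ln\Bigl(1-\frac{\kappa(c)}j\Bigr).
\]
For an event in Group $A$, since $i\le u$ and $e^{-\eps}\lambda(c)\le\kappa(c)+1$,
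\[
\ln\Bigl(1+\frac{\theta_0\lambda(c)}u\Bigr)\le\eps+\frac{\theta_0}i+\ln\Bigl(1+\frac{\theta_0\kappa(c)}i\Bigr).
\]
The terms $\theta_0/i$ sum to at most $\theta_0(1+\ln m)$.

In the tail of block $b$, the Group $A$ terms of \eqref{eq:LR} contain $\lambda_b$ instead of $\lambda(c)=\lambda_{b+1}$. Since $u\ge1$, this adds at most $\ln(1+\theta_0\lambda_b)-\ln(1+\theta_0\lambda_{b+1})$ per event. Each tail has at most $r$ events, so the total addition is at most $r\ln(1+\theta_0m)$.

Combining these bounds with \eqref{eq:LR} and \eqref{eq:mix} gives
\[
\ln\frac{q}{p_\pi\Smix}\le2+(2+\theta_0)(1+\ln m)+2\eps N+r\ln(1+\theta_0m)+2(n+1)\ell\le(17+3\theta_0)\,r\ell .
\]
The last step uses $1+\ln m\le2\ell$, $\eps N\le r\ell$, $\ln(1+\theta_0m)\le(1+\theta_0)\ell$ and $n\le3r$.

\emph{Step 5: summing over patterns.}
Since $\rho_N\ge(17+3\theta_0)r\ell+12n\ell$, we have $q\,e^{-\rho_N}/\Smix\le(m+1)^{-12n}p_\pi$. Multiply by $V$, sum over histories, and integrate over $\xi$. Each $\bP_\pi$ belongs to $\Hn(\theta_0)$, so
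\[
\Ex_\bQ\Bigl[\frac V{\Smix}e^{-\rho_N}\Bigr]\le\sum_\pi(m+1)^{-12n(\pi)}\,\Ex_{\bP_\pi}V\le\sum_{n\ge1}(m+1)^{-n}=\frac1m\le\frac12 .\qedhere
\]
\end{proof}

\subsection{The lower bound on the regret}\label{app:lower}

We construct $2^n$ alternatives whose likelihood ratios against one null distribution are all $E$-variables for the whole strong null. The product form used to verify this is in the spirit of \citet{turner}. The last step is the redundancy--capacity argument of universal coding \citep{merhav}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Group $A$ is not censored. In Group $B$, exactly $n$ participants are censored at each time $c=1,\dots,n$. Under $\bP$, both groups put mass $1/(2n)$ on each of $1,\dots,n$ and mass $1/2$ on $\infty$. Code an event time $T$ by $k=\max\{1,\lceil T\rceil\}$ if $T\le n$, and by $k=n+1$ otherwise.

For $\sigma\in\{0,1\}^n$, let Group $B$ under $\bQ_\sigma$ have mass $\sigma_k/(2n^2)$ at each $k\le n$ and the rest at $\infty$. The ratio $s_c=\bQ_\sigma\{T>c\}/\bP\{T>c\}$ for this group lies in $[1,2]$. The likelihood ratio of a member of Group $B$ with censoring time $c$ is the observable quantity
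\[
u_c(k)=\sigma_k/n\quad(k\le c),\qquad u_c(k)=s_c\quad(k>c).
\]
With $\sigma_{n+1}=0$, define
\[
b(k)=n\sum_{c=1}^nu_c(k)=(n-k+1)\sigma_k+n\sum_{c<k}s_c,\qquad k=1,\dots,n+1 .
\]
Then $b(k+1)-b(k)\ge-n+ns_k\ge0$. Also $0\le b\le2n^2<m$ and $\Ex_\bP b=m^B$. Hence $a=(m-b)/m^A$ is a probability density with respect to the one-participant distribution under $\bP$. It defines Group $A$ under $\bQ_\sigma$.

Let $V_\sigma$ be the product of $a(k^i)$ over Group $A$ and $u_{c_i}(k^i)$ over Group $B$. It is the likelihood ratio of $\bQ_\sigma$ to $\bP$ for the observed data. Under any distribution in $\Hn(1)$, let $k^A$ and $k^B$ be the codes of a member of each group. Independence and the inequality $x\le e^{x-1}$ give
\[
\Ex V_\sigma\le\exp\{m^A\Ex a(k^A)+\Ex b(k^B)-m\}=\exp\{\Ex b(k^B)-\Ex b(k^A)\}\le1,
\]
because $b$ is nondecreasing and $k^B$ is stochastically smaller than $k^A$. So each $V_\sigma$ is an $E$-variable.

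Now take $\sigma$ uniform. Let $\bar\bQ$ and $\bar V$ be the averages of $\bQ_\sigma$ and $V_\sigma$, and let $\mathrm I$ denote mutual information. Since $\Ex_{\bar\bQ}[S/\bar V]\le\Ex_\bP S\le1$,
\[
2^{-n}\sum_\sigma\Ex_{\bQ_\sigma}\ln\frac{V_\sigma}S=\mathrm I(\sigma;\text{data})+\Ex_{\bar\bQ}\ln\frac{\bar V}S\ \ge\ \mathrm I(\sigma;\text{data})\ \ge\ \sum_{k=1}^n\mathrm I(\sigma_k;\text{data}),
\]
where the last step uses the independence of the $\sigma_k$.

For $k\le n/2+1$, at least $n^2/2$ members of Group $B$ have censoring time $k$ or later. If $\sigma_k=1$, one of them has an event at $k$ with probability at least $1-e^{-1/4}$, and such an event reveals $\sigma_k$. Thus $\mathrm I(\sigma_k;\text{data})\ge\frac12(1-e^{-1/4})\ln2>0.076$. There are at least $n/2$ such $k$. The average above therefore exceeds $0.038\,n>\sqrt m/50$, and some $\sigma$ attains at least the average.
\end{proof}

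\subsection{Grouped proportional hazards}\label{app:ph}

\begin{proof}[Proof of Proposition~\ref{prop:ph}]
Let $\eta^g_k>0$ be the limit of $\Ex_\bQ y^g_k/m$. Fix $k$, write $x=x_k$, and put $u_s=\eta^A_ke^{-s}$ and $v_s=\eta^B_ke^{-\theta_1s}$ for $0\le s\le x$. For $0\le\gamma<v_x$, define
\[
a(\gamma)=\int_0^x\frac{u_s\,\rmd s}{u_s+\theta_0\gamma}=\ln\frac{u_0+\theta_0\gamma}{u_x+\theta_0\gamma},\qquad
b(\gamma)=\int_0^x\frac{\theta_1v_s\,\rmd s}{v_s-\gamma}=\ln\frac{v_0-\gamma}{v_x-\gamma}.
\]
The function $b-\theta_0a$ is negative at $0$ and tends to $+\infty$ as $\gamma\uparrow v_x$, so it has a root $\gamma_k$. Its integrand has the sign of $\gamma-w(u_s,v_s)$, with $w$ as in \eqref{eq:cox}. Hence $\gamma_k=w(u_s,v_s)$ for some $s\in[0,x]$. Since $\eta^A_{k+1}\le u_x$ and $\eta^B_{k+1}\le v_x$, monotonicity of $w$ gives $\gamma_1\ge\dots\ge\gamma_K$. Define $I=\sum_kI_k$, where
\[
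I_k=\int_{u_x}^{u_0}\ln\Bigl(1+\frac{\theta_0\gamma_k}u\Bigr)\rmd u+\int_{v_x}^{v_0}\ln\Bigl(1-\frac{\gamma_k}v\Bigr)\rmd v .
\]

For the weight $\kappa_k=\lfloor m\gamma_k\rfloor$, the law of large numbers and \eqref{eq:R} give $m^{-1}\ln S^\kappa_K\to I$ in probability. By \eqref{eq:mix} and the bound $\Smix\ge1/(m+1)$, we get $\liminf m^{-1}\Ex_\bQ\ln\Smix_K\ge I$.

For the upper bound, let $\bP$ have jumps $a(\gamma_k)$ in $\Lambda^A$ and $b(\gamma_k)=\theta_0a(\gamma_k)$ in $\Lambda^B$. It belongs to the smaller null. By Jensen's inequality, $\Ex_\bQ\ln V_m$ is at most the Kullback--Leibler divergence of $\bQ$ from $\bP$ for the observed data. This divergence is a sum of Bernoulli divergences weighted by $\Ex_\bQ y^g_k$. Observe that $a(\gamma_k)$ attains the supremum in \eqref{eq:H} for $(s,d)=(u_x+\theta_0\gamma_k,\,u_0-u_x)$, and that $b(\gamma_k)$ attains it for $(v_x-\gamma_k,\,v_0-v_x)$. After division by $m$, the contribution of time $k$ therefore tends to
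\begin{align*}
&H(u_x+\theta_0\gamma_k,\,u_0-u_x)-H(u_x,\,u_0-u_x)-\theta_0\gamma_k\,a(\gamma_k)\\
&\qquad+H(v_x-\gamma_k,\,v_0-v_x)-H(v_x,\,v_0-v_x)+\gamma_k\,b(\gamma_k).
\end{align*}
The terms in $a$ and $b$ cancel, and the rest equals $I_k$ by \eqref{eq:Hdiff}. This proves the bound for $V_m$. It applies to $\Smix_K$ as well, which gives the stated limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arnold et~al.(2026)]{arnold}
S.~Arnold, Y.~J. Choe, M.~Scarsini and I.~Tsetlin. Betting on bets: anytime-valid tests for stochastic dominance. arXiv:2604.21851, 2026.

\bibitem[Cox(1972)]{cox}
D.~R. Cox. Regression models and life-tables. \emph{J. R. Stat. Soc. B}, 34, 1972.

\bibitem[Csisz\'ar(1998)]{csiszar}
I.~Csisz\'ar. The method of types. \emph{IEEE Trans. Inform. Theory}, 44, 1998.

\bibitem[de~Roos and Jacobs(2026)]{deroos}
D.~de~Roos and T.~Jacobs. Test martingales for right-censored data. arXiv:2612.12826, 2026.

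\bibitem[Diaconis and Freedman(1980)]{diaconis}
P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.}, 8, 1980.

\bibitem[Dykstra(1982)]{dykstra}
R.~L. Dykstra. Maximum likelihood estimation of the survival functions of stochastically ordered random variables. \emph{J. Amer. Statist. Assoc.}, 77, 1982.

\bibitem[Gill(1980)]{gill}
R.~D. Gill. \emph{Censoring and Stochastic Integrals}. Mathematical Centre Tracts 124, 1980.

\bibitem[Gr\"unwald et~al.(2024)]{safe}
P.~Gr\"unwald, R.~de~Heide and W.~Koolen. Safe testing. \emph{J. R. Stat. Soc. B}, 86, 2024.

\bibitem[Herbster and Warmuth(1998)]{herbster}
M.~Herbster and M.~K. Warmuth. Tracking the best expert. \emph{Machine Learning}, 32, 1998.

\bibitem[Larsson et~al.(2025)]{larsson}
M.~Larsson, A.~Ramdas and J.~Ruf. The numeraire e-variable and reverse information projection. \emph{Ann. Statist.}, 53, 2025.

\bibitem[Magirr and Burman(2019)]{magirr}
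D.~Magirr and C.-F. Burman. Modestly weighted logrank tests. \emph{Stat. Med.}, 38, 2019.

\bibitem[Merhav and Feder(1995)]{merhav}
N.~Merhav and M.~Feder. A strong version of the redundancy-capacity theorem of universal coding. \emph{IEEE Trans. Inform. Theory}, 41, 1995.

\bibitem[Rockafellar(1970)]{rockafellar}
R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[ter Schure et~al.(2024)]{terschure}
J.~ter Schure, M.~F. P\'erez-Ortiz, A.~Ly and P.~D. Gr\"unwald. The anytime-valid logrank test: error control under continuous monitoring with unlimited horizon. \emph{N. Engl. J. Stat. Data Sci.}, 2:190--214, 2024. arXiv:2011.06931.

\bibitem[Thomas and Grunkemeier(1975)]{thomas}
D.~R. Thomas and G.~L. Grunkemeier. Confidence interval estimation of survival probabilities for censored data. \emph{J. Amer. Statist. Assoc.}, 70, 1975.

\bibitem[Turner et~al.(2021)]{turner}
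R.~Turner, A.~Ly and P.~Gr\"unwald. Generic E-variables for exact sequential $k$-sample tests that allow for optional stopping. arXiv:2106.02693, 2021.

\end{thebibliography}

\end{document}
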